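\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amssymb,mathrsfs}

\newcommand{\M}{\mathscr{M}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title[Embedding proper metrizable $G$-spaces]{A short proof of the equivariant
embedding theorem for proper metrizable $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be the class of proper $G$-spaces $X$ for which both $X$ and $X/G$ are
metrizable. For a Lie group $G$, Feragen proved that each $X\in\M$ is a closed
invariant subset of a convex invariant set in a locally convex linear $G$-space,
with an invariant neighborhood in that set lying in $\M$. We give a short proof
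in which one formula defines the embedding and one inequality shows that it is a
closed embedding. It uses no slices, no integration and no theorem on the
existence of invariant metrics, and it works for all locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns linear models for the class $\M$ of proper $G$-spaces $X$ such
that $X$ and $X/G$ are metrizable. Without a group action the model is due to
Kuratowski and Wojdys{\l}awski (see \cite{hu}): if $d$ is a bounded metric, then
$x\mapsto d(x,\cdot)$ is an embedding whose image is closed in its convex hull.
S.~Antonyan \cite{an87} gave an equivariant version for invariant metrics. For
noncompact $G$, the theory of retracts in $\M$ asks in addition that the image
have a neighborhood belonging to $\M$.

E.~Elfving \cite{e1,e2} obtained such embeddings for certain locally compact
spaces, and A.~Feragen \cite{fe} obtained them for every $X\in\M$ and every Lie
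group $G$. Her proof covers $X$ by countably many tubes, maps the slices
isovariantly into products of representations, applies Elfving's theorem to the
resulting twisted products, and concludes with a criterion for an isovariant map
to be a homeomorphism.

The closest earlier work, and the simplest approach that we know of, is that of
N.~Antonyan and S.~Antonyan with L.~Rodr\'{\i}guez-Medina \cite{aar} and with
E.~Mart\'{\i}n-Peinador \cite{aam}.\footnote{Our account of these two papers
follows the abstract of \cite{aam} and the summary in \cite[Section~3]{an11}.}
It covers all locally compact groups and leads to Feragen's theorem in three
stages. First, $X$ has an invariant metric by a theorem of S.~Antonyan and
S.~de~Neymet \cite{anne}. Second, that metric can be replaced by one whose closed
unit balls are small; this is the key result of \cite{aam}. Third, such a metric
gives an embedding in a space of $G$-uniform functions on $X$, on which $G$ is
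shown to act properly away from the origin. In \cite{aam} the convex set is also
shown to be an equivariant absolute extensor. That property is not part of
Feragen's theorem and we do not treat it.

We give a direct proof of the following statement.

\medskip
\noindent{\bf Theorem~\ref{emb}.} \emph{For every locally compact group $G$ and
every $X\in\M$ there is a $G$-embedding $e\colon X\to L$ into a normed linear
$G$-space such that $e(X)$ is closed in its convex hull $C$, and $C$ is a
$G$-invariant set belonging to $\M$.}
\medskip

This contains Feragen's theorem: Lie groups are locally compact, normed spaces are
locally convex, and $V=C$ serves as the invariant neighborhood of $e(X)$ in $C$.

The embedding is
$$
e(x)(g,y)=\varphi(gx)\,d(gx,y),
$$
where $d\le 1$ is any compatible metric, not necessarily invariant, and $\varphi$
is a cut-off function. The group acts on the variable $g$ only. It therefore acts
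isometrically whatever $d$ is, and it acts properly because the functions have
compact support in $g$. This removes the first two stages above and reduces the
third to the study of translations on $G$. Beyond elementary topology, the only
result used is the existence of partitions of unity on a metrizable space.

The ingredients are old. Cut-off functions and the related fundamental sets are
found in Bourbaki \cite[Chapter~VII, \S2]{bou} and Koszul \cite{kos}. Koszul used
fundamental sets to construct invariant metrics by integration; see
\cite[Section~6]{amn}, which also has a construction by a supremum over $G$.
Sending $x$ to the function $g\mapsto F(gx)$ is the classical way to linearize an
action (see de~Vries \cite{dv}). Lemma~\ref{proper} is an easy analogue, for
vector-valued functions on $G$, of \cite[Proposition~3.1]{aar}, and the closedness
argument adapts Wojdys{\l}awski's. Our contribution is to combine these in the
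formula above.

As applications we recover the two results on invariant metrics from which the
earlier route starts, and an equivariant Arens--Eells theorem.

\section{Preliminaries}

From now on $G$ is a locally compact Hausdorff group. Vector spaces are real,
paracompact spaces are Hausdorff, and the support of a function is the closure of
the set where it is nonzero. The orbit map $\pi\colon X\to X/G$ of a $G$-space is
continuous and open.

For subsets $A,B$ of a completely regular $G$-space $X$ put
$$
\langle A,B\rangle=\{g\in G: gA\cap B\neq\emptyset\},
$$
and call $A$ and $B$ \emph{relatively thin} if this set has compact closure. This
relation is symmetric, because $\langle B,A\rangle=\langle A,B\rangle^{-1}$.
Following Palais \cite{pa}, a set $S$ is \emph{small} if each point of $X$ has a
neighborhood which is thin relative to $S$. The $G$-space $X$ is \emph{Palais
proper} if each point has a small neighborhood, \emph{proper} if any two points,
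equal or not, have relatively thin neighborhoods, and \emph{Cartan} if each point
has a neighborhood which is thin relative to itself. Each of these conditions
implies the next. As in \cite{fe}, $X\in\M$ means that $X$ is proper and that $X$
and $X/G$ are metrizable.

A \emph{normed linear $G$-space} is a normed space with a continuous action of $G$
by linear isometries.

\begin{defn}[Small support]\label{small}
A continuous map $F$ from a $G$-space $X$ to a normed space has \emph{small
support} if for each $x\in X$ there are a neighborhood $W$ of $x$ and a compact
set $K\subset G$ such that $F(gw)=0$ whenever $w\in W$ and $g\notin K$.
\end{defn}

We use the following textbook facts \cite[Theorems~41.4 and~41.7]{mun}. Metrizable
spaces are paracompact. For each open covering $\{O_i\}$ of a paracompact space
there are continuous functions $\lambda_i\ge0$ with sum $1$ whose supports form a
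locally finite family and satisfy $\supp\lambda_i\subset O_i$.

\section{Existence of cut-off functions}

A \emph{cut-off function} on a $G$-space $X$ is a continuous function
$\varphi\colon X\to[0,\infty)$ with small support which is positive somewhere on
every orbit. The usual construction for locally compact spaces (compare
\cite{bou,kos}) applies in our setting.

\begin{lem}\label{cut}
A metrizable Cartan $G$-space $X$ with paracompact orbit space has a cut-off
function. In particular every $X\in\M$ has one.
\end{lem}

\begin{proof}
Cover $X$ by open sets $U_i$ such that $\langle U_i,U_i\rangle$ has compact
closure $K_i$. Since $X$ is metrizable, there are continuous functions
$f_i\colon X\to[0,1]$ with $U_i=\{f_i>0\}$. Take a partition of unity
$\{\lambda_i\}$ as above for the open covering $\{\pi(U_i)\}$ of $X/G$, and set
$$
\varphi(x)=\sum_i\lambda_i(\pi(x))\,f_i(x).
$$
The sum is locally finite, so $\varphi$ is continuous.

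Fix $x\in X$, and let $J$ be the finite set of indices $i$ with
$\pi(x)\in\supp\lambda_i$. For $i\in J$ choose $h_i\in G$ with $h_ix\in U_i$. Some
$i\in J$ has $\lambda_i(\pi(x))>0$, and then $\varphi(h_ix)>0$.

By local finiteness, $\pi(x)$ has a neighborhood $N$ on which all $\lambda_i$ with
$i\notin J$ vanish. Put $W=\pi^{-1}(N)\cap\bigcap_{i\in J}h_i^{-1}U_i$. If
$w\in W$ and $\varphi(gw)\ne0$, then $gw\in U_i$ for some $i\in J$. Also
$h_iw\in U_i$, so $gh_i^{-1}\in K_i$. Thus Definition~\ref{small} holds with
$K=\bigcup_{i\in J}K_ih_i$.
\end{proof}

\section{Properness of the translation action}

For a normed space $E$, let $C_c(G,E)$ be the space of compactly supported
continuous maps $G\to E$ with the supremum norm. The group acts on it by the
linear isometries
$$
(hu)(g)=u(gh).
$$
The first lemma produces maps into this space, and it will also give the
continuity of the action.

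\begin{lem}\label{hat}
If $X$ is a $G$-space and $F\colon X\to E$ has small support, then
$\hat F(x)(g)=F(gx)$ defines a continuous equivariant map
$\hat F\colon X\to C_c(G,E)$.
\end{lem}

\begin{proof}
Fix $x\in X$ and take $W$ and $K$ as in Definition~\ref{small}. For $w\in W$ the
continuous map $\hat F(w)$ is supported in $K$. Given $\varepsilon>0$, the open
set $\{(g,w):\|F(gw)-F(gx)\|<\varepsilon\}$ contains $K\times\{x\}$. By
compactness it contains $K\times W'$ for some neighborhood $W'\subset W$ of $x$,
and so $\|\hat F(w)-\hat F(x)\|\le\varepsilon$ for $w\in W'$. Finally,
$\hat F(hx)(g)=F(ghx)=(h\hat F(x))(g)$.
\end{proof}

\begin{lem}\label{proper}
The space $L=C_c(G,E)$ is a normed linear $G$-space. For $u\neq0$ the open ball
$B(u,\|u\|/2)$ is small, and every invariant subset $V$ of $L\setminus\{0\}$
belongs to $\M$.
\end{lem}

\begin{proof}
Let $G$ act on itself by left multiplication. Each $u\in L$ has small support: for
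a compact neighborhood $W$ take $K=(\supp u)W^{-1}$. By Lemma~\ref{hat} the map
$h\mapsto\hat u(h)=hu$ is continuous. Since
$\|h'u'-hu\|\le\|u'-u\|+\|h'u-hu\|$, the action is continuous.

Let $u,v\in L$ with $u\ne0$, and let $Q$ be the compact set
$(\supp v)^{-1}\supp u$. For $h\notin Q$ the supports of $hu$ and $v$ are
disjoint, and therefore
\begin{equation}\label{far}
\|hu-v\|\ge\|u\|\qquad(h\notin Q).
\end{equation}
With $r=\|u\|/2$, the triangle inequality now gives
$\langle B(u,r),B(v,r)\rangle\subset Q$. Hence $B(u,r)$ is small, and the metric
$G$-space $V$ is Palais proper.

As $G$ acts by isometries, $\rho(Gu,Gv)=\inf_h\|hu-v\|$ is a pseudometric on
$V/G$. The continuous open map $\pi$ sends each open ball of $V$ onto the
corresponding open $\rho$-ball, so $\rho$ induces the quotient topology. If
$\rho(Gu,Gv)=0$, then by \eqref{far} the continuous function $h\mapsto\|hu-v\|$
has infimum $0$ on the compact set $Q$. It attains this value, so $Gu=Gv$. Thus
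$\rho$ is a metric.
\end{proof}

\section{Embedding theorem}

\begin{thm}\label{emb}
For every locally compact group $G$ and every $X\in\M$ there is a $G$-embedding
$e\colon X\to L$ into a normed linear $G$-space such that $e(X)$ is closed in its
convex hull $C$, and $C$ is a $G$-invariant set belonging to $\M$.
\end{thm}

\begin{proof}
Choose a compatible metric $d\le1$ on $X$ and, by Lemma~\ref{cut}, a cut-off
function $\varphi$. Let $Y=X\sqcup\{*\}$, put $d(x,*)=1$ for $x\in X$, and let $E$
be the space of bounded real functions on the set $Y$ with the supremum norm. The
map $x\mapsto d(x,\cdot)$ from $X$ to $E$ is $1$-Lipschitz, so
$F(x)=\varphi(x)\,d(x,\cdot)$ is continuous, and it has small support because
$\varphi$ does. By Lemma~\ref{hat}, $e=\hat F$ is a continuous equivariant map
from $X$ to $L=C_c(G,E)$. Writing $u(g,y)$ for $u(g)(y)$, we have
$$
e(x)(g,y)=\varphi(gx)\,d(gx,y)\ge0.
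$$
The convex hull $C$ of $e(X)$ is invariant because $G$ acts linearly.

Let $u\in C$, say $u=\sum_{i=1}^m t_ie(a_i)$ with all $t_i>0$. Put $a=a_1$, choose
$g\in G$ with $\varphi(ga)>0$, and put $c=t_1\varphi(ga)>0$. All the summands are
nonnegative, so
$$
u(g,y)\ge c\,d(ga,y)\qquad(y\in Y).
$$
Taking $y=*$ shows that $u\neq0$. Hence $C\in\M$ by Lemma~\ref{proper}. Taking
$y=gx$ and using $e(x)(g,gx)=0$, we get
\begin{equation}\label{key}
\|u-e(x)\|\ge c\,d(ga,gx)\qquad(x\in X).
\end{equation}
Since $g$ acts as a homeomorphism of $X$, it follows that $e(x_n)\to u$ implies
$x_n\to a$.

Applied to $u=e(a)$ with $a\in X$ arbitrary, this shows that $e$ is injective and
that $e^{-1}\colon e(X)\to X$ is continuous. Applied to any $u\in C$ which is the
limit of a sequence $e(x_n)$, it gives $u=\lim e(x_n)=e(a)$. Thus $e$ is an
embedding and $e(X)$ is closed in $C$.
\end{proof}

\begin{rem}\label{weak}
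The proof uses only a metric and a cut-off function on $X$. It therefore applies
to every metrizable Cartan $G$-space with paracompact orbit space.
\end{rem}

\section{Applications}

Both applications use a normalization of $e$. The function $\mu(x)=\|e(x)\|$ is
continuous, positive and invariant, so $\varphi/\mu$ is again a cut-off function.
Using it in place of $\varphi$, we may assume that $\|e(x)\|=1$ for all $x\in X$.

\subsection{Invariant metrics with small balls}

The metrics constructed in \cite{anne} and \cite{aam} can be read off from the
embedding.

\begin{cor}
A metrizable Cartan $G$-space with paracompact orbit space has a compatible
invariant metric whose closed unit balls are small.
\end{cor}

\begin{proof}
By Remark~\ref{weak}, $D(x,x')=3\|e(x)-e(x')\|$ is a compatible invariant metric.
Its closed unit ball about $x$ lies in the preimage of $B(e(x),1/2)$. That ball is
small by Lemma~\ref{proper}, and the preimage of a small set under a $G$-map is
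small.
\end{proof}

\subsection{Closed embeddings in normed linear $G$-spaces}

An equivariant Arens--Eells theorem is proved in \cite{aam}. We obtain one by
measuring distances to finite sets, a device borrowed from Toru\'nczyk's proof
\cite{tor} of the classical theorem.

\begin{cor}
Every $X\in\M$ admits a closed $G$-embedding into a normed linear $G$-space $L'$
such that the image lies in the unit sphere and $L'\setminus\{0\}\in\M$.
\end{cor}

\begin{proof}
In the proof of Theorem~\ref{emb}, let $Y$ be the set of finite subsets of $X$,
with $d(x,A)$ the distance from $x$ to $A$ and $d(x,\emptyset)=1$. The singletons
and the empty set take the place of $X\sqcup\{*\}$, so $e$ is still a
$G$-embedding. Normalize it, and let $L'$ be the linear span of $e(X)$. Then
$L'\setminus\{0\}\in\M$ by Lemma~\ref{proper}.

Suppose that $e(x_n)\to u=\sum_{i=1}^m t_ie(a_i)$ with real $t_i$. Then $\|u\|=1$,
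so $u(g)\neq0$ for some $g$, and $\varphi(gx_n)=\|e(x_n)(g)\|\to\|u(g)\|>0$. For
$A=\{ga_1,\dots,ga_m\}$ we have $\varphi(gx_n)\,d(gx_n,A)\to u(g,A)=0$. Hence
$d(gx_n,A)\to0$. A subsequence of $(x_n)$ therefore converges to some $a_i$, and
$u=e(a_i)$.
\end{proof}

\end{document}
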